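# A counting proof of the Chao–Yu theorem on tents

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chao and Yu proved by an entropy method that the family of $k$-uniform tents has Turán density $k!/k^k$. We give a self-contained one-page proof that uses no entropy, Lagrangians or supersaturation. We grow an edge at random, one vertex at a time, and show that every edge is reached with probability at least $(k/n)^k$. The same argument gives the strengthening due to Ma and Zhu, and it answers a question of Mubayi and Pikhurko for all $n\ge k^3$.

## 1. Introduction

Fix $k\ge2$. A *$k$-graph* $G$ is a family of $k$-subsets (edges) of a finite set $V$. For a family $\mathcal F$ of $k$-graphs, $\operatorname{ex}(n,\mathcal F)$ is the largest number of edges in an $n$-vertex $k$-graph containing no member of $\mathcal F$. The *Turán density* is $\pi(\mathcal F)=\lim_{n\to\infty}\operatorname{ex}(n,\mathcal F)/\binom nk$.

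Three edges $A,B,C$ form a *folded tent* if

$$A\subseteq B\cup C\qquad\text{and some vertex } w\in B\cap C \text{ is not in } A .$$

They form a *tent* if in addition $B\cap C=\{w\}$. In that case $B$ and $C$ split $A$ into two nonempty parts, whose sizes give the *type* $(k-i,i)$ of the tent. Folded tents are exactly the homomorphic images of tents. Let $\mathcal F_k$ be the family of all $k$-uniform tents. The main theorem of [2] is the following extension of Mantel's theorem.

**Theorem 1 (Chao and Yu).** *For every $k\ge 2$, $\ \pi(\mathcal F_k)=k!/k^k$.*

### Previous work

Theorem 1 implies the earlier density results of Mubayi [8] and of Mubayi and Pikhurko [9] with value $k!/k^k$. Chao and Yu gave two proofs. The shorter one runs as follows.

1. Pass to homomorphisms by supersaturation, and then to the entropy of a random edge.
2. Prove an entropy bound for mixtures [2, Lemma 3.9].
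3. Prove a sampling lemma for "partial forests" [2, Lemma 6.5].
4. Deduce that a sequence of entropy ratios $x_1,\dots,x_k$ is superadditive [2, Lemma 7.2].
5. Bound $x_1\cdots x_k$ by induction [2, Lemma 7.3].

Iľkovič and Yan [5] showed that, for $k\ge4$, it suffices to forbid the types with $i\le\lceil k/e\rceil$. Ma and Zhu [7] sharpened this slightly and gave a much shorter proof. Both papers replace item 5 and keep items 1–4. Liu [6], also building on the entropy argument, determined $\operatorname{ex}(n,\mathcal F_k)$ for sufficiently large $n$. To my knowledge, every previous proof of Theorem 1 for general $k$ relies on items 1–3.

### What is new

The main contribution is a direct proof of the following finite form of Theorem 1.

**Theorem 2.** *Let $G$ be a $k$-graph on $n$ vertices.*

*(a) If $G$ has no folded tent, then $|G|\le (n/k)^k$.*

*(b) If $G$ has no tent, then $|G|\le (n/k)^k+(k-1)\binom n{k-1}$.*

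The whole proof is in Section 2. It quotes only Jensen's inequality and AM–GM. The simplification comes from working at *one fixed edge*. There, the mixture bound and the sampling lemma are replaced by the fact that disjoint subsets of $V$ have total size at most $n$.

Section 3 is not needed for Theorem 1. It recovers the entropic form of the theorem and the Ma–Zhu theorem, and it proves an exact result with an explicit threshold.

### Sources of the ideas

The disjointness in Step 1 below is the combinatorial observation behind [2, Lemma 7.2]. Bounding $\sum_j x_j/j$ and then applying AM–GM is how Ma and Zhu [7] conclude. The corresponding inequality for subadditive sequences was Problem 2 of the 1999 Asian Pacific Mathematics Olympiad, and its proof by cycles of a random permutation is, I believe, folklore. Counting objects through the probability that a sequential random choice reaches them is classical, as in Knuth's estimate of the size of a search tree. The deletion step in part (b) is standard.

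## 2. The proof

### Proof of Theorem 2(a)

We may assume that $G$ has an edge. For $S\subseteq V$ let

$$N(S)=\{w\in V\setminus S:\ S\cup\{w\}\text{ is contained in an edge}\}.$$

Start with $S=\emptyset$ and, $k$ times in succession, add to $S$ a uniformly random vertex of $N(S)$. The set $S$ always lies in an edge, so the process never gets stuck, and it ends at an edge. Let $p(A)$ be the probability that it ends at $A$. Since $\sum_{A\in G}p(A)=1$, it suffices to show that $p(A)\ge(k/n)^k$ for every edge $A$.

Fix $A$. For nonempty $D\subseteq A$ put $f(D)=|N(A\setminus D)|$, which is positive. Let $a_j$ be the average of $f(D)$ over the $j$-subsets $D$ of $A$.

**Step 1.** *If $D,D'\subseteq A$ are disjoint, then so are $N(A\setminus D)$ and $N(A\setminus D')$.*

Suppose $w$ lies in both. The sets $A\setminus D$ and $A\setminus D'$ cover $A$ and neither contains $w$, so $w\notin A$. There are edges $B\supseteq (A\setminus D)\cup\{w\}$ and $C\supseteq(A\setminus D')\cup\{w\}$. Then $A,B,C$ form a folded tent, a contradiction.

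**Step 2.** Take a uniformly random permutation of $A$. Its cycles partition $A$, so by Step 1 the values of $f$ on the cycles sum to at most $n$. A given $j$-subset of $A$ is the vertex set of a cycle with probability

$$\frac{(j-1)!\,(k-j)!}{k!}=\frac1{j\binom kj}.$$

Taking expectations gives

$$\sum_{j=1}^k\frac{a_j}{j}\le n. \tag{1}$$

**Step 3.** Given an ordering of $A$, let $D_j$ be the set of its last $j$ vertices. The process picks the vertices of $A$ in exactly this order with probability $1/\big(f(D_k)\cdots f(D_1)\big)$. For a uniformly random ordering, $\mathbb E f(D_j)=a_j$. The function $1/(y_1\cdots y_k)=\exp(-\sum_j\ln y_j)$ is convex for $y_1,\dots,y_k>0$. So Jensen's inequality and then AM–GM give

$$p(A)=k!\;\mathbb E\,\frac1{f(D_1)\cdots f(D_k)}\ \ge\ \frac{k!}{a_1\cdots a_k}=\prod_{j=1}^k\Big(\frac{a_j}{j}\Big)^{-1}\ \ge\ \Big(\frac1k\sum_{j=1}^k\frac{a_j}j\Big)^{-k}. \tag{2}$$

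By (1), $p(A)\ge (k/n)^k$. ∎

### Proof of Theorem 2(b)

While some $(k-1)$-set lies in at least one but fewer than $k$ edges, delete those edges. Each $(k-1)$-set is used at most once, so at most $(k-1)\binom n{k-1}$ edges are deleted. By (a), it suffices to show that the remaining $k$-graph $G'$ has no folded tent.

Suppose it has one. Choose a folded tent $A,B,C$ in $G'$ with $|B\cap C|$ minimum, and let $w\in (B\cap C)\setminus A$. It is not a tent, so there is $x\in B\cap C$ with $x\ne w$.

At least $k$ vertices $y$ extend $B\setminus\{x\}$ to an edge of $G'$. None of them is $w$, so one of them lies outside $C$. Replace $B$ by $(B\setminus\{x\})\cup\{y\}$ for this $y$. As $x$ is still covered by $C$, we obtain a folded tent with smaller $|B\cap C|$, a contradiction. ∎

### Proof of Theorem 1

Theorem 2(b) gives $\pi(\mathcal F_k)\le k!/k^k$. For the lower bound, the balanced complete $k$-partite $k$-graph $T_k(n)$ has at least $\lfloor n/k\rfloor^k$ edges. It has no folded tent: if $w\in(B\cap C)\setminus A$, then the vertex of $A$ in the same class as $w$ lies in neither $B$ nor $C$. ∎

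## 3. By-products

Inequality (2) holds in every $k$-graph. The forbidden configurations were used only to prove (1).

### 3.1. The entropic form

Chao and Yu derive Theorem 1 from the following statement [2, Theorem 7.1]. If $G$ has no folded tent and $X=(X_1,\dots,X_k)$ is a random ordered edge of $G$ with a symmetric law $q$, then

$$\mathbb H(X)-k\,\mathbb H(X_1)\le\log_2(k!/k^k).$$

This also follows from Theorem 2(a). A folded tent in a blow-up of $G$ would project to one in $G$, because $w$ shares an edge with each vertex of $A$. So Theorem 2(a) applies to all blow-ups of $G$. This gives $\sum_{A\in G}\prod_{v\in A}\mu(v)\le k^{-k}$ for every rational probability vector $\mu$ on $V$, and by continuity for every probability vector. Take $\mu$ to be the law of $X_1$. By Jensen's inequality,

$$\mathbb H(X)-k\,\mathbb H(X_1)=\mathbb E\log_2\frac{\mu(X_1)\cdots\mu(X_k)}{q(X)}\le\log_2\Big(k!\sum_{A\in G}\prod_{v\in A}\mu(v)\Big)\le\log_2\frac{k!}{k^k}.$$

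### 3.2. Forbidding fewer tents

The next statement is a finite form of the theorem of Ma and Zhu [7]. The packing argument in its proof is theirs.

**Theorem 3.** *Let $1\le t\le k/2$ be an integer with $\sum_{j=t+1}^k 1/j\le1$. Then the bound of Theorem 2(b) holds for every $G$ that has no tent of type $(k-i,i)$ with $i\le t$.*

*Proof.* Pass to $G'$ as before, and fix an edge $A$ of $G'$. By (2), it suffices to prove (1) in $G'$.

First, Step 1 still holds for disjoint nonempty $D,D'$ with $|D|\le t$. Otherwise there are a vertex $w\notin A$ and edges $B\supseteq(A\setminus D)\cup\{w\}$ and $C\supseteq D\cup\{w\}$. Exchange each $x\in (B\cap C)\setminus\{w\}$ as in the proof of Theorem 2(b), doing so in $B$ if $x\notin A\setminus D$ and in $C$ otherwise. Both inclusions are preserved, so we reach a forbidden tent of type $(k-|D|,|D|)$.

Now take $k!$ bins of capacity $k$, and $k!/j$ items of size $j$ for each $j=1,\dots,k$. The total size equals the total capacity. At most $k!$ items have size greater than $t$, so we can put these in distinct bins. Insert the other items in decreasing order of size. When an item of size $j$ is to be inserted, the total free space equals the total size of the unplaced items, which exceeds $(j-1)k!$. Hence some bin has room for it. At the end every bin is full.

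For a given bin, partition $A$ uniformly at random into parts whose sizes are those of its items. Of any two parts, one has size at most $t$, so the values of $f$ on the parts sum to at most $n$. A part of size $j$ contributes $a_j$ in expectation. Averaging over the $k!$ bins gives (1). ∎

### 3.3. Stability and an exact result

Here we use the Erdős–Ko–Rado theorem [4]: for $1\le j\le k/2$, a family of pairwise intersecting $j$-subsets of a $k$-set contains at most a proportion $j/k$ of all $j$-subsets. Chen, Liu, Yang and Zhu [3] used it in a related way within the entropy method.

**Theorem 4.** *Let $G$ be an $n$-vertex $k$-graph with no folded tent, and let $s$ be the least number of vertices whose deletion makes $G$ $k$-partite. Then*

$$|G|\le\Big(\frac nk-\frac{s}{2k^2}\Big)^k .$$

*Consequently, for $n\ge k^3$, the unique largest $n$-vertex $k$-graph with no folded tent is $T_k(n)$.*

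*Proof.* We may assume that $G$ has an edge. Fix any edge $A$, and let $U$ be the union of the $k$ sets $N(A\setminus\{v\})$, $v\in A$. These sets are disjoint by Step 1. No edge $C$ contains two vertices $x,y$ of the same set $N(A\setminus\{v\})$, since $(A\setminus\{v\})\cup\{x\}$, $(A\setminus\{v\})\cup\{y\}$ and $C$ would form a folded tent. So $G[U]$ is $k$-partite, and $|V\setminus U|\ge s$.

For $w\in V$, let $b_j=b_j(w)$ be the proportion of $j$-sets $D\subseteq A$ with $w\in N(A\setminus D)$. Then $a_j=\sum_w b_j(w)$. By Step 1, the sets $D$ with $w\in N(A\setminus D)$ pairwise intersect. So for $1\le j\le k/2$ we have $b_j+b_{k-j}\le1$ by taking complements, and $b_j\le j/k$ by Erdős–Ko–Rado. Therefore

$$\frac{b_j}{j}+\frac{b_{k-j}}{k-j}\le\frac1{k-j}+b_j\Big(\frac1j-\frac1{k-j}\Big)\le\frac2k. \tag{3}$$

Together with $b_k\le1$, this gives $\sum_{j=1}^k b_j/j\le1$.

If $w\notin U$, then $b_1=0$, and the bound improves to $1-\frac1{2k}$. Indeed, for $k\ge3$ the case $j=1$ of (3) improves from $\frac2k$ to $\frac1{k-1}\le\frac3{2k}$, and for $k=2$ the whole sum is at most $\frac12$. Summing over $w$ gives

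$$\sum_{j=1}^k\frac{a_j}j\le n-\frac s{2k}$$

for every edge $A$. The first claim now follows from (2) and $\sum_A p(A)=1$.

Now let $n\ge k^3$, and write $n/k=m+\theta$ with $m\ge k^2$ an integer and $0\le\theta<1$. The geometric mean of the class sizes of $T_k(n)$ is at least their harmonic mean, so

$$|T_k(n)|^{1/k}\ge\frac{m(m+1)}{m+1-\theta}=\frac nk-\frac{\theta(1-\theta)}{m+1-\theta}\ge\frac nk-\frac1{4m}>\frac nk-\frac1{2k^2}.$$

Thus $|G|\ge|T_k(n)|$ forces $s=0$. Finally, $T_k(n)$ is the unique largest $k$-partite $k$-graph on $n$ vertices. ∎

Mubayi and Pikhurko [1, Problem 20] asked whether $T_k(n)$ is a largest $k$-graph with no three edges $A,B,C$ such that $C$ contains more than half of $A\triangle B$. In a folded tent, $C$ contains all of $A\setminus B$ and also the vertex $w\in B\setminus A$, so it contains more than half of $A\triangle B$. Theorem 4 therefore gives a positive answer for all $n\ge k^3$. Liu [6] had answered the question for $n$ beyond an unspecified threshold, under the weaker hypothesis that only tents are forbidden.
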